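\documentclass[10pt,a4paper]{article}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\riem}{riem}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
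\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Torsion and the Chiral Spectral Action in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study chirally projected Dirac operators of Chamseddine-Connes type with arbitrary torsion on closed spin manifolds of even dimension $n\ge4$.
For $n=4$ we correct the spectral action found by Pf\"affle and Stephan: the Holst term does not couple to the scalar curvature, and there is a kinetic mixing of vectorial and anti-symmetric torsion.
For every $n$ we show that the chiral part of the action contains exactly the powers $\Lambda^{2k}$ of the cut-off with $0\le k\le n/4$, and we compute its leading term.
Its density stays bounded for all twist bundles if and only if the Holst form vanishes.
\end{abstract}

\section{Introduction}

In \cite{CC} Chamseddine and Connes obtained gravity and the bosonic Standard Model from the asymptotics of a trace $\Tr F(D_\Phi^2/\Lambda^2)$ for large $\Lambda$.
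Here $D_\Phi$ is a Dirac operator on a closed spin manifold of dimension four, twisted by a bundle $\HH$ of particles and perturbed by a Higgs endomorphism $\Phi$.

Pf\"affle and Stephan \cite{PS} extended this calculation in two directions.
They admitted arbitrary torsion, whose anti-symmetric part $T$ and vectorial part $V$ both enter $D_\Phi$.
They also restricted $D_\Phi^*D_\Phi$ to the fields of physical chirality, allowing different numbers of right-handed and left-handed particles.
Their main result, \cite[Prop.~3.9]{PS}, lists the Seeley-deWitt coefficients $a_0,a_2,a_4$ of the resulting operator $H^+$.
It contains the Holst term and a coupling of this term to the scalar curvature.

More is known when $V=0$, so that $D_\Phi$ is selfadjoint.
The four-dimensional spectral action is then computed in \cite{HPS} and \cite{ILV}, and boundaries are treated in \cite{ILV} and \cite{EMMV}.
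In all even dimensions Bismut \cite{Bismut} proved a local index theorem under the condition $dT=0$.
If $dT\ne0$ the index density has divergent terms, see \cite{CZ} for dimension four and \cite{PHL}, \cite{HHS} for higher dimensions.
To lowest order in $T$ they are given by Getzler's local index theorem for superconnections, see \cite[Sect.~3]{Kahle}.
For $V=0$ all these divergent terms integrate to zero, so the spectral action does not see them.

In this article $V$, $T$ and the selfadjoint endomorphism $\Phi$ are arbitrary, and so is the even dimension $n\ge4$.
We compute $a_0,a_2,a_4$ for $H^+$, and we study the \emph{chiral part} of the spectral action, that is, the difference between the actions for the two chiralities.

Our main results are Theorems~\ref{thm_four}, \ref{thm_general} and \ref{thm_sharp}.
The first gives the complete action for $n=4$ and corrects \cite[Prop.~3.9]{PS}.
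The coupling of the Holst term to the scalar curvature is absent, and a term $\langle dV,d{*T}\rangle$ is present.
The proof rests on an identity that holds at every finite $\Lambda$.
The prediction of \cite{PS} for the Barbero-Immirzi parameter is not affected.
The other two theorems show that the chiral part grows like $\Lambda^{2\lfloor n/4\rfloor}$, give its leading coefficient in closed form, and show that every even power of $\Lambda$ from this one down to $\Lambda^0$ carries a non-topological term.
Along the way we extend Bismut's theorem to arbitrary torsion and prove its converse (Corollary~\ref{cor_bismut}).
For $n\ge6$ we determine the subleading chiral coefficients only to lowest order in the Holst form.
Remark~\ref{rem_last} shows that the higher orders do not vanish in general.

The comparison with \cite{PS}, including a counterexample to the formula stated there, is in Remark~\ref{rem_compare}.
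Two calculations with curvature tensors are collected in the appendices A and B.

\section{Heat Coefficients for Chiral Dirac Operators}
\subsection{Setting and Definitions}

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n=2m\ge4$ with volume form $dx$.
We identify vectors with $1$-forms, and $e_1,\dots,e_n$ is an oriented orthonormal frame.
The scalar product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ of tensors are sums over all components.
For a $p$-form we also put $|\alpha|^2=\|\alpha\|^2/p!$.
The curvature of a connection has components $\riem_{ijkl}=\langle \operatorname{Riem}(e_i,e_j)e_k,e_l\rangle$, and its scalar curvature is $\sum\riem_{ijji}$.
The Levi-Civita connection $\nabla^g$ has curvatures $\riem^g,\ric^g,R^g$ and Weyl tensor $W$.

Forms act on the spinor bundle $\Sigma M$ by Clifford multiplication, with $X\cdot X=-|X|^2$.
The chirality operator is $\omega=-i^m e_1\cdots e_n$.
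It is a selfadjoint involution, and for $n=4$ it agrees with the one in \cite{PS}.

Every orthogonal connection on $TM$ has the form
\[
\nabla_XY=\nabla^g_XY+\langle X,Y\rangle V-\langle V,Y\rangle X+T(X,Y,\cdot)+S(X,Y,\cdot)
\]
with a vector field $V$, a $3$-form $T$ and a tensor $S$ of Cartan type, and its Dirac operator is
\[
D=D^g+B-v,\qquad B=\tfrac32\,T,\qquad v=\tfrac{n-1}{2}\,V,
\]
see \cite[Sect.~2.1]{PS}.
As there, we use the modified connection
\begin{equation}\label{eq_modified}
\wt\nabla_XY=\nabla^g_XY+2\big(\langle X,Y\rangle v-\langle v,Y\rangle X\big)+2B(X,Y,\cdot)
\end{equation}
with curvature $\wt{\riem}$ and scalar curvature $\wt R$.
On spinors it is $\nabla^g_X+X\lrcorner B+X\wedge v$, with curvature
$\wt\Omega_{ij}=\frac12\sum_{k<l}\wt{\riem}_{ijkl}\,e_k\wedge e_l$.
We define the \emph{Holst form} $C$ and a function $\sigma$ by
\[
C=dB-4\,v\wedge B,\qquad \sigma=\tfrac1{12}R^g+\dv v-2|B|^2-(n-2)|v|^2 .
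\]
For $n=4$ one has $\wt R=12\,\sigma$, and the Holst term of \cite{PS} is $\wt C_H=12\,C$.

Let $\HH=\HH^r\oplus\HH^\ell$ be a graded Hermitian bundle with a unitary connection for which the grading operator $\gamma$ is parallel.
Put $r_+=\rk\HH^r$, $r_-=\rk\HH^\ell$ and $r=r_++r_-$, so that $\tr\gamma=r_+-r_-$.
The curvature of $\HH$ is $\Omega=\sum_{i<j}e_i\wedge e_j\otimes\Omega_{ij}$, and $\ch=\tr(\gamma\,e^{-\Omega})$ is a closed form.
Let $\Phi=\Phi_0+\Phi_1$ be a selfadjoint endomorphism field of $\HH$, where $\Phi_0$ commutes and $\Phi_1$ anticommutes with $\gamma$.
We call $\Phi$ \emph{odd} if $\Phi_0=0$.
On $\EE=\Sigma M\otimes\HH$ we consider
\[
D_\Phi=D_\HH+\omega\otimes\Phi,\qquad \Gamma=\omega\otimes\gamma,\qquad P^\pm=\tfrac12(1\pm\Gamma),
\]
where $D_\HH$ is $D$ twisted by $\HH$.
Our operators are
\[
H^\pm=P^\pm D_\Phi^*D_\Phi\ \text{ acting on sections of }\EE^\pm=P^\pm\EE,\qquad H=H^+\oplus H^- .
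\]
We do not assume that $P^\pm$ commutes with $D_\Phi^*D_\Phi$.
The following is a version of the Lichnerowicz formulas of \cite{PS}.

\begin{lemma}\label{lem_lich}
Let $\ol\nabla$ be the tensor product of $\wt\nabla$ and the connection of $\HH$.
Put $N=\Phi_0^2+\Phi_1^2$ and $\Psi_i=\nabla_{e_i}\Phi_1+2v_i\Phi_1$.
Then $H=\ol\nabla^*\ol\nabla+Q$ with
\begin{equation}\label{eq_Q}
Q=\tfrac16R^g+\sigma+N+\Psi+\Omega+C,\qquad \Psi=\sum_i e_i\,\omega\otimes\Psi_i .
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=B-v$ and $A_i=e_i\lrcorner B+e_i\wedge v$.
Then $Z^*=B+v$ and $e_iZ+Z^*e_i=-2A_i$, so $D_\HH^*D_\HH$ and $\ol\nabla^*\ol\nabla$ have the same first order part.
In a synchronous frame the classical Lichnerowicz formula gives
\[
D_\HH^*D_\HH-\ol\nabla^*\ol\nabla=\tfrac14R^g+\Omega+\sum_i\big(e_i\nabla^g_iZ+\nabla^g_iA_i\big)+Z^*Z+\sum_iA_i^2 .
\]
The first sum is $(dB+\delta B-dv-\delta v)+(dv-\delta B)=dB+\dv v$.
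Moreover
\[
Z^*Z=B^2+2\,v\wedge B+|v|^2,\qquad \sum_iA_i^2=\sum_i(e_i\lrcorner B)^2-6\,v\wedge B-(n-1)|v|^2 .
\]
With the Clifford identity $B^2+\sum_i(e_i\lrcorner B)^2=-2|B|^2$ for $3$-forms, the total is $\frac16R^g+\sigma+\Omega+C$.
As $\omega$ anticommutes with forms of odd degree,
\[
D_\Phi^*D_\Phi=D_\HH^*D_\HH+\sum_ie_i\,\omega\otimes(\nabla_{e_i}\Phi+2v_i\Phi)+\Phi^2 .
\]
The operator $H$ is the part of this that commutes with $\Gamma$.
\end{proof}

Traces against $\Gamma$ are computed with a filtration, following Getzler \cite{Getzler}.
Let $\FF^p\subset\End\EE$ be spanned by the elements
\begin{itemize}
\item $a\otimes X$, where $a$ is a form of even degree $\le p$ and $X\gamma=\gamma X$,
\item $a\,\omega\otimes Y$, where $a$ is a form of odd degree $\le p$ and $Y\gamma=-\gamma Y$.
\end{itemize}
Then $\FF^p\FF^{p'}\subset\FF^{p+p'}$.
For elements of the first kind the top degree part of a product is the exterior product.
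The connection $\ol\nabla$ preserves each $\FF^p$, since $\wt\nabla$ preserves the degree of forms and $\omega,\gamma$ are parallel.
We have $\tr(\gamma Y)=0$, $\tr_\Sigma(\omega a)=0$ for $\deg a<n$, and $\tr_\Sigma(\omega e_1\cdots e_n)=-(-2i)^m$.
Therefore
\begin{equation}\label{eq_str}
(4\pi)^{-m}\tr_\EE(\Gamma Z)\,dx=c_m\tr(\gamma\,[Z]_n)\quad\text{for }Z\in\FF^n,\qquad c_m=-(2\pi i)^{-m},
\end{equation}
where $[\,\cdot\,]_n$ is the part of degree $n$.
Note that $c_2=\frac1{4\pi^2}$.

\subsection{Heat Coefficients}

Let $H=\ol\nabla^*\ol\nabla+Q$ be a generalised Laplacian, and let $\ol\Omega_{ij}$ be the curvature of $\ol\nabla$.
In our case $\ol\Omega_{ij}=\wt\Omega_{ij}+\Omega_{ij}$.
The heat kernel has an expansion $k_t(x,x)\sim(4\pi t)^{-m}\sum_{j\ge0}t^j\theta_j(x)$, which may be differentiated in $t$ and in smooth parameters.
We use three standard facts, see \cite[Sect.~4.1]{Gilkey} and \cite[Chap.~2 and Sect.~4.2]{BGV}.

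\begin{itemize}
\item[(H1)] $\theta_j$ is a universal noncommutative polynomial in the components of $\riem^g$, $\ol\Omega$, $Q$ and their covariant derivatives.
It is homogeneous of weight $2j$, where a $p$-th derivative has weight $2+p$.
\item[(H2)] One has $\theta_0=1$, $\theta_1=\frac16R^g-Q$ and
\[
\theta_2=\tfrac12\theta_1^2+\tfrac1{12}\sum_{i,j}\ol\Omega_{ij}^{\,2}+\tfrac1{180}\big(\|\riem^g\|^2-\|\ric^g\|^2\big)+\sum_i\ol\nabla_i\ol\nabla_i\big(\tfrac1{30}R^g-\tfrac16Q\big).
\]
\item[(H3)] Set $\riem^g$ and all derivatives equal to zero in the polynomials of (H1), and let the remaining variables commute. Then
\[
\sum_jt^j\theta_j=\Ah\big(2t\,\ol\Omega\big)\,e^{-tQ},\qquad \Ah(X)={\det}^{1/2}\Big(\frac{X/2}{\sinh(X/2)}\Big),
\]
where $\ol\Omega$ is the matrix $(\ol\Omega_{ij})$.
This is Mehler's formula for a constant magnetic field on $\mathbb R^n$.
\end{itemize}

The Seeley-deWitt coefficients are $a_{2j}(H)=(4\pi)^{-m}\int_M\tr_\EE\theta_j\,dx$.
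For $0\le k\le m$ we define
\[
\beta_k=(4\pi)^{-m}\tr_\EE(\Gamma\,\theta_{m-k})\,dx,\qquad b_k=\int_M\beta_k .
\]
Thus $\beta_k$ is the coefficient of $t^{-k}$ in the \emph{chiral density} $\tr_\EE(\Gamma k_t(x,x))\,dx$, and
\begin{equation}\label{eq_half}
a_{n-2k}(H^\pm)=\tfrac12\big(a_{n-2k}(H)\pm b_k\big).
\end{equation}

\begin{prop}\label{prop_even}
In every even dimension $n=2m\ge4$ one has
\begin{align*}
(2\pi)^m a_0(H)&=r\vol(M),\\
(2\pi)^m a_2(H)&=-\int_M\big(r\sigma+\tr\Phi^2\big)\,dx,\\
(2\pi)^m a_4(H)&=\int_M\tr\Big(\tfrac12(\sigma+N)^2+\tfrac12\sum_i\Psi_i^2-\tfrac16\sum_{i,j}\Omega_{ij}^2\Big)dx\\
&\quad+r\int_M\Big(\tfrac1{48}\|C\|^2-\tfrac1{96}\|\wt{\riem}\|^2+\tfrac1{180}\big(\|\riem^g\|^2-\|\ric^g\|^2\big)\Big)dx .
\end{align*}
\end{prop}

\begin{proof}
The spinor bundle has rank $2^m$, and the product of two different Clifford monomials has trace zero.
For distinct indices $(e_ie_j)^2=-1$ and $(e_ie_je_ke_l)^2=(e_i\omega)^2=1$.
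Hence \eqref{eq_Q} gives $2^{-m}\tr_\EE\theta_1=-r\sigma-\tr N$, where $\tr N=\tr\Phi^2$, and
\begin{align*}
2^{-m}\tr_\EE\theta_1^2&=\tr\Big((\sigma+N)^2+\sum\Psi_i^2-\tfrac12\sum\Omega_{ij}^2\Big)+\tfrac r{24}\|C\|^2,\\
2^{-m}\sum\tr_\EE\ol\Omega_{ij}^{\,2}&=\sum\tr\Omega_{ij}^2-\tfrac r8\|\wt{\riem}\|^2 .
\end{align*}
We insert this into (H2). The trace of the last term of $\theta_2$ integrates to zero.
\end{proof}

\section{The Spectral Action and its Chiral Part}

Let $F$ be a smooth function on $[0,\infty)$ with compact support which is constant near $0$.
As $\Lambda\to\infty$ the spectral action has the expansion
\[
I(H^\pm)=\Tr F(H^\pm/\Lambda^2)=\sum_{k=0}^m\Lambda^{2k}F_{2k}\,a_{n-2k}(H^\pm)+\OO(\Lambda^{-\infty}),
\]
with $F_0=F(0)$ and $F_{2k}=\frac1{(k-1)!}\int_0^\infty s^{k-1}F(s)\,ds$ for $k\ge1$, compare \cite{CC}.
Its chiral part is
\[
I(H^+)-I(H^-)=\sum_{k=0}^m\Lambda^{2k}F_{2k}\,b_k+\OO(\Lambda^{-\infty}).
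\]
We write $\ind$ for the index of the torsion-free twisted Dirac operator from $\EE^+$ to $\EE^-$.
By the Atiyah-Singer theorem $\ind=c_m\int_M\Ah(g)\wedge\ch$, where $\Ah(g)$ is $\Ah$ evaluated on the curvature matrix of $\nabla^g$.

\subsection{Exact Identities}

Part a) of the next lemma is the McKean-Singer argument.
Part b) adapts an argument used in \cite{ILV} for anti-symmetric torsion.

\begin{lemma}\label{lem_exact}
Let $\Phi$ be odd, and write $H^\pm_V$ to display the dependence on $V$.
\begin{enumerate}
\item[a)] For every rapidly decreasing function $G$ one has $\Tr G(H^+_V)-\Tr G(H^-_{-V})=G(0)\ind$.
\item[b)] Replace $v$ by $v+\eta\,df$, with $f$ a real function.
Then $a_n(H^\pm)$ does not depend on $\eta$.
If $v=0$, then $\frac{d}{d\eta}b_k\big|_{\eta=0}=4k\int_Mf\beta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $D_\Phi$ anticommutes with $\Gamma$, and taking its adjoint reverses the sign of $V$.
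Let $L$ be its restriction to $\EE^+$.
Then $H_V^+=L^*L$ and $H^-_{-V}=LL^*$ have the same non-zero eigenvalues.
Terms of order zero do not change the index of $L$, and a) follows.

In b) the operator $L$ is replaced by $e^{\eta f}Le^{-\eta f}$.
So the derivative of $L^*L$ is $2L^*fL-fL^*L-L^*Lf$, and
\[
\tfrac{d}{d\eta}\Tr e^{-tL^*L}=-2t\,\partial_t\big(\Tr fe^{-tL^*L}-\Tr fe^{-tLL^*}\big).
\]
The expansion of the right hand side has no constant term.
For $v=0$ and $\eta=0$ the bracket is $\Tr(f\Gamma e^{-tH})$.
The same argument applies to $H^-$, with $-\Gamma$ in place of $\Gamma$.
\end{proof}

In dimension four, and without Higgs field, arbitrary torsion reduces exactly to anti-symmetric torsion.

\begin{prop}\label{prop_reduction}
Let $n=4$ and $\Phi=0$.
Let $D_r$ and $D_\ell$ be the selfadjoint Dirac operators on $\Sigma M\otimes\HH^r$ and $\Sigma M\otimes\HH^\ell$ with no vectorial torsion and with the $3$-forms $T+{*V}$ and $T-{*V}$, respectively.
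For every rapidly decreasing function $G$,
\[
\Tr G(H^+)=\tfrac12\Tr G(D_r^2)+\tfrac12\Tr G(D_\ell^2)+\tfrac12\,G(0)\ind .
\]
\end{prop}

\begin{proof}
In the Clifford algebra $v\,\omega=-{*v}$.
Hence $B-v$ acts on $\Sigma^\pm M$ as $B\pm{*v}=\frac32(T\pm{*V})$.
So $D_\HH$ agrees with $D_r$ on $\Sigma^+M\otimes\HH^r$ and with $D_\ell$ on $\Sigma^-M\otimes\HH^\ell$.
Since $H^+=L^*L$ depends only on the restriction $L$ of $D_\HH$ to $\EE^+$, we get
\[
H^+=D_r^2\big|_{\Sigma^+M\otimes\HH^r}\oplus D_\ell^2\big|_{\Sigma^-M\otimes\HH^\ell}.
\]
Now apply Lemma~\ref{lem_exact}a) to $D_r$ and to $D_\ell$. The two indices add up to $\ind$.
\end{proof}

\subsection{The Particle Lagrangian in Dimension Four}

We need one known coefficient.
For $n=4$ and $V=0$ the untwisted operator satisfies \cite[Sect.~4.2]{ILV}
\begin{align}
a_4(D^2)&=\tfrac1{1440\pi^2}\int_M\Big(\tfrac54(R^g)^2-2\|\ric^g\|^2-\tfrac74\|\riem^g\|^2-60\,\|d{*B}\|^2\Big)dx\nonumber\\
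&=\tfrac{11}{180}\,\chi(M)-\tfrac1{320\pi^2}\int_M\|W\|^2dx-\tfrac3{32\pi^2}\int_M\|d{*T}\|^2dx .\label{eq_ILV}
\end{align}
The second line follows from $\|W\|^2=\|\riem^g\|^2-2\|\ric^g\|^2+\frac13(R^g)^2$ and the Gauss-Bonnet formula
$32\pi^2\chi(M)=\int_M(\|\riem^g\|^2-4\|\ric^g\|^2+(R^g)^2)\,dx$.

\begin{thm}\label{thm_four}
Let $n=4$. For arbitrary torsion and any selfadjoint $\Phi$ one has
\begin{align*}
a_0(H^+)&=\tfrac r{8\pi^2}\vol(M),\\
a_2(H^+)&=-\tfrac1{96\pi^2}\int_M\big(r\wt R\,dx+\tr(\gamma)\,\wt C_H\big)-\tfrac1{8\pi^2}\int_M\tr\Phi^2\,dx,\\
a_4(H^+)&=\tfrac{11\,r}{360}\,\chi(M)+\tfrac12\ind-\tfrac r{640\pi^2}\int_M\|W\|^2dx-\tfrac1{48\pi^2}\int_M\sum_{i,j}\tr\Omega_{ij}^2\,dx\\
&\quad-\tfrac3{64\pi^2}\int_M\Big(r_+\|d(V-{*T})\|^2+r_-\|d(V+{*T})\|^2\Big)dx\\
&\quad+\tfrac1{16\pi^2}\int_M\tr\Big(\sum_i(\nabla_{e_i}\Phi_1)^2+(\Phi_0^2+\Phi_1^2)^2+\tfrac16\big(R^g-9\|T\|^2\big)\Phi_1^2\Big)dx\\
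&\quad+\tfrac1{96\pi^2}\int_M\Big(\tr(\Phi_0^2)\,\wt R\,dx+\tr(\gamma\Phi_0^2)\,\wt C_H\Big).
\end{align*}
\end{thm}

\begin{proof}
By \eqref{eq_str} and (H2) we have $\beta_2=0$ and $\beta_1=-c_2\tr(\gamma)\,C$.
With \eqref{eq_half} and Proposition~\ref{prop_even} this gives $a_0$ and $a_2$.

For $a_4$ let first $\Phi=0$.
Proposition~\ref{prop_reduction} with $G(s)=e^{-ts}$ yields
$2a_4(H^+)=a_4(D_r^2)+a_4(D_\ell^2)+\ind$.
By Proposition~\ref{prop_even}, twisting multiplies \eqref{eq_ILV} by the rank and adds $-\frac1{24\pi^2}\int_M\sum\tr\Omega_{ij}^2\,dx$.
Since $*(T\pm{*V})={*T}\mp V$, we obtain the first two lines of the formula.

In $\theta_2$ the field $\Phi$ enters only through $\frac12\theta_1^2$ and through the last term, whose trace against $P^+$ integrates to zero.
By Proposition~\ref{prop_even} and \eqref{eq_str} it therefore adds
\[
\tfrac1{16\pi^2}\int_M\tr\Big(N^2+2\sigma N+\sum_i\Psi_i^2\Big)dx+\tfrac1{8\pi^2}\int_M\tr(\gamma N)\,C
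\]
to $a_4(H^+)$.
Integration by parts gives
\[
\int_M\sum_i\tr\Psi_i^2\,dx=\int_M\Big(\sum_i\tr(\nabla_{e_i}\Phi_1)^2+(4|v|^2-2\dv v)\tr\Phi_1^2\Big)dx .
\]
It remains to use $2\sigma+4|v|^2-2\dv v=\frac16(R^g-9\|T\|^2)$, $\tr(\gamma\Phi_1^2)=0$, $\wt R=12\sigma$ and $\wt C_H=12C$.
\end{proof}

\begin{rem}\label{rem_compare}
The coefficients $a_0$ and $a_2$ agree with \cite[Prop.~3.9]{PS}, but $a_4$ does not.

a) The term $\frac{\tr\gamma}{1152\pi^2}\int_M\wt R\,\wt C_H$ stated there is absent.
One can see directly that it cannot occur.
Take the flat torus $\TT^4=(\mathbb R/2\pi\mathbb Z)^4$, the trivial flat line bundle, $\Phi=0$, $V=0$ and
\[
T=*\big(\sin x_1\,dx_1+(1+\cos x_1)\,dx_2\big).
\]
Then $\wt R=-108(1+\cos x_1)$ and $\wt C_H=18\cos x_1\,dx$, so $\int\wt R\,\wt C_H\ne0$.
The formula of \cite{PS} thus gives different values for $\gamma=1$ and $\gamma=-1$.
But the two operators are isospectral, by Lemma~\ref{lem_exact}a) and $\ind=0$.

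The discrepancy arises in the proof of \cite[Prop.~3.3]{PS}, where $\sum\tr_\Sigma(\wt\Omega_{ij}\wt\Omega_{ij}\omega)$ is identified with a Pontryagin density.
In this trace the exterior product is taken over the last pair of indices of $\wt{\riem}$, whereas Chern-Weil theory uses the first pair.
Lemma~\ref{lem_transpose} gives the difference.

b) Our second line contains the term $\frac{3\tr\gamma}{32\pi^2}\int_M\langle dV,d{*T}\rangle\,dx$, which is missing in \cite{PS}.

c) The Yang-Mills coefficient is $-\frac1{48\pi^2}$ instead of $\frac5{192\pi^2}$.
As the $\Omega_{ij}$ are skew-adjoint, the Yang-Mills term is non-negative.
The coefficients of the topological terms differ as well.

d) For odd $\Phi$ the Higgs terms agree with \cite{PS}.
For other $\Phi$ they differ in general, because the proof there assumes that $P^+$ commutes with $D_\Phi^*D_\Phi$.
\end{rem}

\begin{rem}
The torsion contributes $\frac9{16\pi^2}\int_M\big(r_+|V-{*T}|^2+r_-|V+{*T}|^2\big)dx$ to $a_2(H^+)$.
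So for $\Phi=0$ the action describes two decoupled vector fields $V\mp{*T}$ with the same quadratic Lagrangian, weighted by $r_\pm$.
The ratio $\tr\gamma/r$, which fixes the Barbero-Immirzi parameter in \cite{PS}, also fixes the kinetic mixing of $V$ and $T$.
\end{rem}

\subsection{The Chiral Part in Every Even Dimension}

Let $\riem^-$ be the curvature of the connection \eqref{eq_modified} with $B$ replaced by $-B$.
We define a matrix $\RR$ of $2$-forms by
\[
\RR_{ij}(X,Y)=(\riem^-+2\,dv\owedge g)(X,Y,e_i,e_j),
\]
where $\owedge$ is the Kulkarni-Nomizu product of Appendix~\ref{app_A}.
Put $q=\lfloor n/4\rfloor$.
Powers of forms are now exterior powers.

\begin{thm}\label{thm_general}
For arbitrary torsion, any selfadjoint $\Phi$ and $0\le k\le m$ one has
\begin{equation}\label{eq_main}
\beta_k=c_m\,\frac{(-1)^k}{k!}\,\big[\,C^k\wedge\Ah(\RR)\wedge\ch\,\big]_n+\rho_k .
\end{equation}
Here $\rho_k$ is a universal polynomial of weight $n-2k$ in the curvatures, the summands of \eqref{eq_Q} and their covariant derivatives.
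Each of its terms has at least $k+1$ factors that come from $C$ or its derivatives.
For $k\ge q$ one has $\rho_k=0$.
In particular $\beta_k=0$ for $k>q$, and the leading coefficient of the chiral part is
\begin{equation}\label{eq_leading}
b_q=\frac{4(-1)^{q-1}c_m}{(q-1)!}\int_M v\wedge B\wedge(dB)^{q-1}\wedge
\begin{cases}\tr\gamma&\text{if }n=4q,\\ -\tr(\gamma\,\Omega)&\text{if }n=4q+2.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
We insert \eqref{eq_Q} and $\ol\Omega_{ij}=\wt\Omega_{ij}+\Omega_{ij}$ into the polynomial $\theta_{m-k}$ of (H1) and expand.
Every factor of a resulting monomial is one of the following elements of weight $2$, or a covariant derivative of one.
We call its filtration degree minus its weight its \emph{excess}.
\[
\begin{array}{l|cccc}
\text{factor}&C&\Omega,\ \wt\Omega_{ij}&\Psi&\sigma,\ N,\ \Omega_{ij},\ \riem^g_{ijkl}\\ \hline
\text{filtration degree}&4&2&1&0\\
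\text{excess}&2&0&-1&-2
\end{array}
\]
Since $\ol\nabla$ preserves the filtration, each derivative lowers the excess by one.

The monomials have weight $n-2k$.
By \eqref{eq_str} only those of total excess at least $2k$ contribute to $\beta_k$.
Suppose that $p$ factors of a monomial come from $C$.
Then its excess is at most $2p$, with equality only if every factor is an undifferentiated $C$, $\Omega$ or $\wt\Omega_{ij}$.

Hence the monomials with $p<k$ do not contribute.
Those with $p>k$ we put into $\rho_k$.
For $p=k$ only the case of equality contributes, and then the part of degree $n$ is the exterior product of the factors.
The forms $C$, $\wt\Omega_{ij}$ and $\Omega$ commute with each other in the exterior algebra, because they have even degree and only $\Omega$ has values in $\End\HH$.
So (H3) applies with $\wt\Omega_{ij}$ in place of $\ol\Omega_{ij}$ and $\Omega+C$ in place of $Q$.
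The monomials with $p=k$ therefore contribute
\[
c_m\,\frac{(-1)^k}{k!}\,\big[\,C^k\wedge\Ah(2\wt\Omega)\wedge\ch\,\big]_n .
\]
By Lemma~\ref{lem_transpose},
\begin{equation}\label{eq_swap}
2\wt\Omega_{ij}=\RR_{ij}+2\,C(\cdot,\cdot,e_i,e_j).
\end{equation}
Replacing $\Ah(2\wt\Omega)$ by $\Ah(\RR)$ thus changes only terms with a further factor from $C$, and we put these into $\rho_k$ too.
This proves \eqref{eq_main}.

Each term of $\rho_k$ has weight at least $2k+2$, so $\rho_k=0$ if $4k\ge n$.
The only other case with $k\ge q$ is $n=4k+2$.
Then $\Ah$ contributes only its constant term, since its components have degrees divisible by four.
By weight, $\rho_k$ is then a multiple of $\tr_\Sigma(\omega\,C\cdots C)\,dx$, with $k+1$ factors in the Clifford product.
This trace is real, as $\omega$ and $C\cdots C$ are selfadjoint.
It also lies in $i^m\mathbb R$ by \eqref{eq_str}, as $C$ is a real form.
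Since $m$ is odd, it vanishes.

Finally $C^k=0$ for $k>q$, and for $k\ge1$ we have
\begin{equation}\label{eq_power}
C^k=(dB)^k-4k\,v\wedge B\wedge(dB)^{k-1}.
\end{equation}
Now \eqref{eq_leading} follows from Stokes' theorem.
\end{proof}

Next we obtain every coefficient to lowest order in $T$, and exactly in all other fields.
For $V=0$ and $\Phi=0$, formula \eqref{eq_weak} follows from the theorem of Getzler in \cite[Sect.~3]{Kahle}.

\begin{cor}\label{cor_weak}
Replace $T$ by $\eps T$, and put $U=\Ah(g)\wedge\frac{\sinh dv}{dv}\wedge\ch$.
With $B$ and $C$ taken at $\eps=1$, one has
\begin{align}
\beta_k&=\eps^k\,c_m\,\frac{(-1)^k}{k!}\,\big[C^k\wedge U\big]_n+\OO(\eps^{k+1})&&\text{for }k\ge0,\label{eq_weak}\\
b_k&=\eps^k\,\frac{4(-1)^{k-1}c_m}{(k-1)!}\int_Mv\wedge B\wedge(dB)^{k-1}\wedge U+\OO(\eps^{k+1})&&\text{for }k\ge1.\label{eq_weak_int}
\end{align}
\end{cor}

\begin{proof}
All terms of \eqref{eq_main} are polynomial in $\eps$, and $C$ is linear in $T$.
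So $\rho_k=\OO(\eps^{k+1})$, and $\Ah(\RR)$ may be evaluated at $T=0$.
This is done in Lemma~\ref{lem_Ahat}.
As $U$ is closed, \eqref{eq_weak_int} follows from \eqref{eq_power}.
\end{proof}

For $V=0$ and $\Phi=0$ the sufficiency in the next corollary is the theorem of Bismut \cite{Bismut}.

\begin{cor}\label{cor_bismut}
The chiral density stays bounded as $t\searrow0$ for all $\HH$ and $\Phi$ if and only if $C=0$, that is,
\[
dT=2(n-1)\,V\wedge T .
\]
In that case it converges to $c_m[\Ah(\RR)\wedge\ch]_n$, and
\[
I(H^+)-I(H^-)=F(0)\,c_m\int_M\Ah(\RR)\wedge\ch+\OO(\Lambda^{-\infty}).
\]
If in addition $dV=0$ or $T=0$, the first term on the right is $F(0)\ind$.
\end{cor}

\begin{proof}
If $C=0$, all $\rho_k$ vanish and \eqref{eq_main} gives both formulas.
For $dV=0$ the matrix $\RR$ is the curvature of a connection on $TM$, so $\Ah(\RR)$ is cohomologous to $\Ah(g)$.
For $T=0$ the same holds by Lemma~\ref{lem_Ahat}.

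Conversely, let $C\ne0$ at a point $x$, say $C_{1234}\ne0$.
Choose a $1$-form $a$ with $da=e_5\wedge e_6+\dots+e_{n-1}\wedge e_n$ at $x$.
Take the trivial line bundle with the connection $d+i\lambda a$, $\gamma=1$ and $\Phi=0$.
A term of $\rho_1$ has weight $n-2$ and at least two factors from $C$, so its degree in $\lambda$ is less than $m-2$.
The coefficient of $\lambda^{m-2}$ in $\beta_1$ is therefore a non-zero multiple of $C\wedge(da)^{m-2}$, which does not vanish at $x$.
So $\beta_1(x)\ne0$ for some $\lambda$.
\end{proof}

We conclude that the bound $k\le q$ is sharp and that no order below it is missing.

\begin{thm}\label{thm_sharp}
Let $M$ be any closed Riemannian spin manifold of even dimension $n\ge4$, and let $0\le k\le m$.
If $k>n/4$, then $b_k$ always vanishes.
If $k\le n/4$, there is a unitary connection on the trivial line bundle, with $\gamma=1$ and $\Phi=0$, for which $b_k$ is a non-constant function of the torsion.
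\end{thm}

\begin{proof}
The first claim is part of Theorem~\ref{thm_general}.

Let $1\le k\le q$.
Choose $B$ and a $1$-form $a$ such that $\mu=(dB)^k\wedge(da)^{m-2k}$ is non-zero at some point.
Choose $f$ with $\int_Mf\mu\ne0$, and put $v=df$.
For the connection $d+i\lambda a$ the integral in \eqref{eq_weak_int} is a polynomial in $\lambda$.
By Stokes' theorem its coefficient of $\lambda^{m-2k}$ is a non-zero multiple of $\int_Mf\mu$.
So for suitable $\lambda$ the coefficient $b_k$ depends on $\eps$.

Now let $k=0$.
Replace $v$ by $\eta v$, and denote the derivative at $\eta=0$ by a dot.
If $D_0$ is the operator $D_\HH$ at $\eta=0$, then $\dot H=vD_0-D_0v$, and hence
\begin{equation}\label{eq_var}
\big(\Tr\Gamma e^{-tH}\big)^{\displaystyle\cdot}=-2t\,\Tr\big(\Gamma\,v\,D_0\,e^{-tD_0^2}\big).
\end{equation}
On $\TT^4$ with the trivial flat line bundle, Theorem~\ref{thm_four} for $\gamma=\pm1$ gives
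$\dot b_0=\frac1{12\pi^2}\int\langle dv,d{*B}\rangle\,dx$.
This is non-zero if $v={*B}$ is not closed.

Pull such $v$ and $B$ back to the flat torus $\TT^4\times(\TT^2)^{m-2}$, and twist with a line bundle of degree one on each $\TT^2$.
With indices $1$ and $2$ for the two factors we have
\[
D_0=D_1\otimes1+\omega_1\otimes D_2,\qquad D_0^2=D_1^2\otimes1+1\otimes D_2^2,\qquad\Gamma=\pm\,\omega_1\otimes\omega_2 .
\]
Here $\Tr(\omega_2D_2e^{-tD_2^2})=0$, while $\Tr(\omega_2e^{-tD_2^2})=\pm1$ is an index.
So \eqref{eq_var} equals its value on $\TT^4$ up to sign, and $\dot b_0\ne0$ on this flat manifold of dimension $n$.

It remains to transfer the example to $M$.
By (H1) and integration by parts, $\dot b_0=\int\langle v,J\rangle\,dx$, where $J$ is a universal polynomial in $\riem^g$, $B$, $\Omega$ and their Levi-Civita derivatives.
It has weight $n-1$ if $B$ is given weight one.
In the flat example $J$ has a non-zero value $J_0$ at some point, which we take as the origin.
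Let $B_{ijl}(y)$ and $a_i(y)$ be the components of $B$ and of a local connection form there.
In normal coordinates around a point $x\in M$ take the forms with components $\lambda B_{ijl}(\lambda y)$ and $\lambda a_i(\lambda y)$, cut off away from $x$.
By homogeneity $J(x)=\lambda^{n-1}J_0+\OO(\lambda^{n-2})$.
This is non-zero for large $\lambda$, and then $\dot b_0\ne0$ for a suitable $v$.
\end{proof}

\begin{rem}
Theorem~\ref{thm_general} gives $b_m=0$ always, $b_{m-1}=0$ for $n\ge6$ and $b_{m-2}=0$ for $n\ge10$.
For $n=6$ and $n=8$ the coefficient $b_{m-2}$ is \eqref{eq_leading}.
Together with \eqref{eq_half}, Proposition~\ref{prop_even} and Theorem~\ref{thm_four}, this determines $a_0$, $a_2$ and $a_4$ of $H^+$ explicitly in every even dimension.
In particular, four is the only dimension $n\ge4$ in which a chiral term has the same order in $\Lambda$ as the Einstein-Hilbert term.
\end{rem}

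\begin{rem}\label{rem_last}
One may ask whether the $\rho_k$ integrate to zero for odd $\Phi$.
The whole chiral part would then be generated by $c_m\int_Me^{-C/t}\wedge\Ah(\RR)\wedge\ch$.

a) This is true for $n=4$.
From \eqref{eq_swap} and $\sum\RR_{ij}(e_i,e_j)=-\wt R$ one finds
$[\Ah(2\wt\Omega)]_4=\frac1{12}\sum\wt\Omega_{ij}\wedge\wt\Omega_{ij}=[\Ah(\RR)]_4-\sigma C$.
The last summand cancels the term $\sigma C$ in $\frac12\theta_1^2$, and (H2) leaves $\int_M\rho_0=c_2\int_M\tr(\gamma\Phi_0^2)\,C$.
As $144\,\sigma C=\wt R\,\wt C_H$, this confirms Remark~\ref{rem_compare}a) by a local calculation.

b) It is false for $n=8$.
On $\TT^4\times\TT^4$ take the trivial flat line bundle, $\gamma=1$, $\Phi=0$ and
\[
B=\eps\,(\sin x_1\,dx_2\wedge dx_3\wedge dx_4+\sin x_5\,dx_6\wedge dx_7\wedge dx_8),\qquad v=\eta\,df,\qquad f=\cos x_1\cos x_5 .
\]
For $\eta=0$ the chiral density is, up to sign, the product of those of the two factors.
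By (H2) each factor has $\beta_1=-c_2\,dB$ and $\beta_0=\frac16c_2\,dB+\OO(\eps^2)$.
So $\beta_1=\pm\frac13c_2^2\eps^2f\,dx+\OO(\eps^3)$ on the product.
By Lemma~\ref{lem_exact}b) the monomial $\eta\eps^2$ occurs in $b_1$.
But $\Ah(\RR)$ is closed here, so $\int C\wedge\Ah(\RR)=-4\int v\wedge B\wedge\Ah(\RR)$ has order at least four in $(\eta,\eps)$.
Hence $\int\rho_1$ does not vanish identically.
We have no closed formula for the $\rho_k$ with $k<q$ in general.
\end{rem}

\appendix

\section{Exchanging the Index Pairs of the Curvature}\label{app_A}

For a $2$-tensor $h$, not necessarily symmetric, we put
\[
(h\owedge g)_{ijkl}=h_{ik}\delta_{jl}+h_{jl}\delta_{ik}-h_{il}\delta_{jk}-h_{jk}\delta_{il}.
\]
We write $h^t_{ij}=h_{ji}$, and $K^t_{ijkl}=K_{klij}$ for a $4$-tensor $K$.
Then $(h\owedge g)^t=h^t\owedge g$.
For $V=0$ and $dT=0$ the next identity is due to Bismut \cite{Bismut}.

\begin{lemma}\label{lem_transpose}
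One has $\ \wt{\riem}^{\,t}=\riem^-+2\,dv\owedge g+2\,C$.
\end{lemma}

\begin{proof}
Put $\tau=2B$ and $\nu=2v$.
The tensor $\wt\nabla-\nabla^g$ has the components $A_{ikl}=\tau_{ikl}+\delta_{ik}\nu_l-\delta_{il}\nu_k$, and
\[
\wt{\riem}_{ijkl}=\riem^g_{ijkl}+\nabla^g_iA_{jkl}-\nabla^g_jA_{ikl}+\sum_p(A_{jkp}A_{ipl}-A_{ikp}A_{jpl}).
\]
Sorting the terms by their degree in $\tau$ gives (compare \cite[App.~A.3]{PS})
\begin{equation}\label{eq_curv}
\wt{\riem}=\riem^g+h\owedge g+K_1+K_2,
\end{equation}
where
\begin{align*}
h_{ik}&=-\nabla^g_i\nu_k-\nu_i\nu_k+\tfrac12|\nu|^2\delta_{ik},\\
(K_1)_{ijkl}&=\nabla^g_i\tau_{jkl}-\nabla^g_j\tau_{ikl}+2\nu_l\tau_{ijk}-2\nu_k\tau_{ijl}+\big((\nu\lrcorner\tau)\owedge g\big)_{ijkl},\\
(K_2)_{ijkl}&=\sum_p(\tau_{ikp}\tau_{jlp}-\tau_{jkp}\tau_{ilp}).
\end{align*}
The tensor $\riem^-$ is given by \eqref{eq_curv} with $-K_1$ in place of $K_1$.
Both $\riem^g$ and $K_2$ are invariant under the exchange of pairs, so
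$\wt{\riem}^{\,t}-\riem^-=(h^t-h)\owedge g+K_1+K_1^t$.
From the formulas above we read off $h^t-h=d\nu$ and $K_1+K_1^t=d\tau-2\,\nu\wedge\tau=2C$.
\end{proof}

\section{The $\Ah$-Form for Vectorial Torsion}\label{app_B}

It is classical that the Pontryagin forms of a metric depend only on its Weyl tensor.
We need the following variant.

\begin{lemma}\label{lem_Ahat}
If $T=0$, then $\Ah(\RR)=\Ah(g)\wedge\dfrac{\sinh dv}{dv}$.
\end{lemma}

\begin{proof}
By \eqref{eq_curv} and the Ricci decomposition of $\riem^g$ we have $\riem^-+2\,dv\owedge g=W+K\owedge g$, where $K-h^t$ is symmetric.
Let $e$ and $\kappa$ be the columns of $1$-forms with entries $e_i$ and $K(\cdot,e_i)$.
If we regard $W$ as a matrix of $2$-forms, then
\[
\RR=W+\kappa\,e^\top+e\,\kappa^\top .
\]
The first Bianchi identity gives $We=0$ and $e^\top W=0$.
Furthermore $e^\top e=0$ and $\kappa^\top e=-e^\top\kappa=2\,dv$.

For $p\ge1$ we expand $\tr\RR^{2p}$ into words in the three summands.
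Consider a word in which $s\ge1$ letters differ from $W$.
Up to sign its trace is a product of $s$ factors $x^\top W^jy$ with $x,y\in\{e,\kappa\}$, in which $e$ occurs $s$ times altogether.
A factor with $x=y=e$ vanishes.
So in a non-zero product every factor contains $e$ exactly once, and then it has $j=0$.
This leaves only the words $(\kappa e^\top)^{2p}$ and $(e\kappa^\top)^{2p}$, and each has trace $-(2\,dv)^{2p}$.
Hence
\[
\tr\RR^{2p}=\tr W^{2p}-2\,(2\,dv)^{2p}.
\]
Now $\log\Ah(X)=\frac12\tr\varphi(X)$, where $\varphi(x)=\log\frac{x/2}{\sinh(x/2)}$ is an even power series without constant term.
Thus $\Ah(\RR)=\Ah(W)\wedge e^{-\varphi(2dv)}=\Ah(W)\wedge\frac{\sinh dv}{dv}$.
The case $v=0$ shows that $\Ah(W)=\Ah(g)$.
\end{proof}

\begin{thebibliography}{EMMV}

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler, M.~Vergne: \emph{Heat Kernels and Dirac Operators}. Springer, 1992.

\bibitem[Bi]{Bismut} J.-M.~Bismut: A local index theorem for non K\"ahler manifolds. Math. Ann. \textbf{284} (1989), 681--699.

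\bibitem[CC]{CC} A.~H.~Chamseddine, A.~Connes: The spectral action principle. Comm. Math. Phys. \textbf{186} (1997), 731--750.

\bibitem[CZ]{CZ} O.~Chand\'{\i}a, J.~Zanelli: Topological invariants, instantons, and the chiral anomaly on spaces with torsion. Phys. Rev. D \textbf{55} (1997), 7580--7585.

\bibitem[EMMV]{EMMV} J.~Erdmenger, I.~Matthaiakakis, R.~Meyer, D.~Vassilevich: The chiral torsional anomaly and the Nieh-Yan invariant with and without boundaries. arXiv:2409.06766.

\bibitem[Ge]{Getzler} E.~Getzler: A short proof of the local Atiyah-Singer index theorem. Topology \textbf{25} (1986), 111--117.

\bibitem[Gi]{Gilkey} P.~B.~Gilkey: \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}. Second edition, CRC Press, 1995.

\bibitem[HPS]{HPS} F.~Hanisch, F.~Pf\"affle, C.~A.~Stephan: The spectral action for Dirac operators with skew-symmetric torsion. arXiv:0911.5074.

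\bibitem[HHS]{HHS} Z.-M.~Huang, B.~Han, M.~Stone: Hamiltonian approach to the torsional anomalies and its dimensional ladder. arXiv:1912.06051.

\bibitem[ILV]{ILV} B.~Iochum, C.~Levy, D.~Vassilevich: Spectral action for torsion with and without boundaries. arXiv:1008.3630.

\bibitem[Ka]{Kahle} A.~Kahle: Superconnections and index theory. arXiv:0810.0820.

\bibitem[PHL]{PHL} O.~Parrikar, T.~L.~Hughes, R.~G.~Leigh: Torsion, parity-odd response and anomalies in topological states. arXiv:1407.7043.

\bibitem[PS]{PS} F.~Pf\"affle, C.~A.~Stephan: Chiral asymmetry and the spectral action. Comm. Math. Phys. \textbf{321} (2013), 283--310. Statements and numbering are quoted from arXiv:1203.5898.

\end{thebibliography}
\end{document}
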